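# Halfplane coverage in $O(N^{4/3})$ time, and with near-linearly many comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $N$ points and halfplanes in the plane, we want a smallest subset of the halfplanes that covers the points. We give a deterministic $O(N^{4/3})$-time algorithm, improving the $O(N^{4/3}\log^{5/3}N\,(\log\log N)^{O(1)})$ bound of Wang and Xue. We also show that the problem has bounded-degree algebraic decision trees of depth $N\log^{O(1)}N$. In that model this lowers the exponent from $4/3$ to the optimal value $1$. The second result rests on a general theorem: for any fixed semialgebraic relation, trees of near-linear depth decide whether every object of one set is related to some object of another.

## 1. Introduction

Let $P$ be a nonempty set of $n$ points and $H$ a set of $m$ closed halfplanes in the plane, and put $N=m+n$. *Halfplane coverage* asks for a smallest subset of $H$ whose union contains $P$, or a report that none exists.

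### Previous results

The running time was reduced from $O(N^5)$ by Har-Peled and Lee [HL], to $O(N^4\log N)$ by Pedersen and Wang [PW], to $N^{10/3}2^{O(\log^*N)}$ by Liu and Wang [LW1]. Wang and Xue [WX] then obtained
$$O\big(N^{4/3}\log^{5/3}N\,(\log\log N)^{O(1)}\big).$$
To our knowledge this is the best previous bound (see also [LW2]), both for running time and for decision-tree depth.

Wang and Xue also proved an $\Omega(N\log N)$ lower bound for algebraic decision trees. They suggested that $\Omega(N^{4/3})$ might be a lower bound, at least in a restricted model such as Erickson's [Er].

### New results

**Theorem 1.** *Halfplane coverage can be solved deterministically on the real RAM in $O((mn)^{2/3}+N\log^3N)$ time. In particular, it can be solved in $O(N^{4/3})$ time.*

In this paper, a *decision tree* is deterministic. Each node tests the sign of an integer polynomial of degree $O(1)$ in $O(1)$ input coordinates. Only these tests are counted.

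**Theorem 2.** *Halfplane coverage has decision trees of depth $O(N\log^9N)$.*

Thus the lower bound of [WX] is tight up to a polylogarithmic factor in its own model, and no $\Omega(N^{1+\varepsilon})$ bound holds there.

Theorem 2 uses the following general result. *Definable* means given by a first-order formula over the ordered field $\mathbb R$, without real parameters.

**Theorem 3.** *Fix a definable function $\phi:\mathbb R^d\times\mathbb R^{d'}\to\{0,1\}$. For inputs $a_1,\dots,a_m$ and $b_1,\dots,b_n$ with $m,n\le N$, let $M_{ij}=\phi(a_i,b_j)$. There are decision trees that*

*(a) in depth $O(N\log^5N)$, output a matrix that differs from $M$ in at most $m/4$ rows;*

*(b) in depth $O(N\log^6N)$, output either an all-zero row of $M$ or the position of a $1$ in every row.*

For example, (b) decides whether each of $N$ lines contains one of $N$ points. It also decides whether two $N$-point sets in fixed dimension have Hausdorff distance at most $1$.

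Theorems 2 and 3 are nonuniform. We do not know how to construct the trees efficiently, and we do not claim a running time below $N^{4/3}$. Section 6 gives an obstacle to lowering that exponent.

### Methods and credit

Wang and Xue showed that the only expensive case is a cover by one lower and one upper halfplane. They treat it by adapting an algorithm for the discrete two-center problem. We instead use a local elimination rule that needs $O(m)$ range queries, in batches of geometrically decreasing size. The batches are answered with the following theorem.

**Theorem A** (Chan and Zheng [CZ], offline halfplane range counting). *Given $n$ points and $q$ open or closed halfplanes, the number of points in each halfplane can be computed deterministically in total time $O((qn)^{2/3}+(q+n)\log(q+n))$.*

The main idea of Theorem 3 is to enclose every input object in a cell defined by a small *common* pool of objects. Many entries of $M$ then depend only on the pool, and can be learned from a few rows. We use several known tools: linearization [YY], geometric random sampling [Cl], min-wise sampling [Br], and Occam's razor [BEHW]. Bounding decision-tree depth by counting the possible outcomes goes back to Fredman [Fr] and is also used in [CZ].

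## 2. Reduction to a mixed pair

We may assume that no boundary line is vertical. A suitable vertical direction can be defined from at most two input lines, so this change of coordinates keeps all tests of bounded degree and arity. Each halfplane $h$ is then *lower*, $y\le s_hx+c_h$, or *upper*, $y\ge s_hx+c_h$. A *mixed pair* consists of one halfplane of each type.

**Proposition 4** (after [WX]). *If $H$ does not cover the whole plane, halfplane coverage can be solved in $O(N\log^2N)$ time, and by a decision tree of that depth.*

Wang and Xue obtain $O(N\log N)$ time. The appendix gives a short version of their argument, to cover degenerate inputs and our decision-tree model.

Suppose that $H$ covers the plane. By Helly's theorem, at most three of its members do. We can find them in $O(N\log^2N)$ time by at most three binary searches. Each search finds the shortest prefix of $H$ that covers the plane together with the members already chosen, and chooses the last member of that prefix.

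Next apply Proposition 4 to the lower halfplanes alone and to the upper halfplanes alone. The best cover found so far is optimal unless a mixed pair is better. So for Theorems 1 and 2 it remains to **find a mixed pair that covers $P$, if there is one**.

Define
$$S_h=\begin{cases}P\cap h&\text{if $h$ is lower,}\\ P\setminus h&\text{if $h$ is upper.}\end{cases}$$
In both cases $S_h$ is the part of $P$ in an open or closed lower halfplane of slope $s_h$. Write $g\to h$ if $S_h\subseteq S_g$. This relation is transitive. A lower halfplane $\ell$ and an upper halfplane $u$ cover $P$ exactly when $\ell\to u$.

Put $\tau_s(p)=p_y-sp_x$, an affine function of $s$. For $p,q\in P$,
$$p\in S_h,\ q\notin S_h\quad\Longrightarrow\quad \tau_{s_h}(p)<\tau_{s_h}(q).\tag{1}$$

## 3. The $O(N^{4/3})$-time algorithm

Fix a linear order $<$ on $H$ in which the slopes are nondecreasing or nonincreasing. A *forward pair* is a pair $\ell<u$ with $\ell$ lower, $u$ upper and $\ell\to u$. Every covering mixed pair is a forward pair for this order or for its reverse. We run the algorithm on both orders.

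The next lemma is a form of the ABA-free property of halfplanes [KP].

**Lemma 5.** *If $f<g<h$ and $f\to h$, then $f\to g$ or $g\to h$.*

*Proof.* Otherwise there are points $q\in S_g\setminus S_f$ and $p\in S_h\setminus S_g$. Since $S_h\subseteq S_f$, we have $p\in S_f$ and $q\notin S_h$. By (1), the affine function $s\mapsto\tau_s(p)-\tau_s(q)$ is negative at $s_f$ and $s_h$ and positive at $s_g$. This is impossible, because $s_g$ lies weakly between $s_f$ and $s_h$. ∎

**Lemma 6** (elimination). *Consider three consecutive members of a subsequence $\sigma$ of $H$. Using at most two evaluations of $\to$, chosen in advance, we can either find a forward pair or delete one of the three members so that $\sigma$ still contains a forward pair if it did before.*

*Proof.* Among the three, choose $g<h$ of the same type that are either adjacent or separated by one member $w$ of the other type.

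*Case 1: $g$ and $h$ are lower.* Evaluate $g\to h$, and also $g\to w$ if $w$ exists. If $g\to w$, we have a forward pair. Otherwise:

- If $g\to h$, delete $h$. Any forward pair $(h,u)$ gives the forward pair $(g,u)$.
- If $g\not\to h$, delete $g$. Any forward pair $(g,u)$ has $u\ne w$, so $g<h<u$. By Lemma 5, $(h,u)$ is a forward pair.

*Case 2: $g$ and $h$ are upper.* Evaluate $g\to h$, and also $w\to h$ if $w$ exists. If $w\to h$, we have a forward pair. Otherwise:

- If $g\to h$, delete $g$. Any forward pair $(\ell,g)$ gives the forward pair $(\ell,h)$.
- If $g\not\to h$, delete $h$. Any forward pair $(\ell,h)$ has $\ell<g<h$. By Lemma 5, $(\ell,g)$ is a forward pair. ∎

**Lemma 7.** *Any batch of $q\le m$ evaluations of $\to$ takes $O((qn)^{2/3}+N\log^2N)$ time.*

*Proof.* Consider the two lower halfplanes that define $S_g$ and $S_h$. If their boundaries are parallel, one contains the other. Then $g\to h$ if and only if $|S_h|\le|S_g|$.

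Otherwise the boundaries cross at some abscissa $x_0$. The two halfplanes are nested within each of the regions $x<x_0$, $x=x_0$ and $x>x_0$. So $g\to h$ if and only if, in each region, $S_h$ has at most as many points as $S_g$.

Sort $P$ by $x$-coordinate. After binary searches, the batch becomes $O(q)$ queries, each counting the points of a prefix of $P$ in a halfplane.

For each $j$ with $2^j\le n$, form the $\lfloor n/2^j\rfloor$ aligned blocks of $2^j$ consecutive points. Every prefix is a disjoint union of blocks, at most one of each size. Apply Theorem A to each block and the queries that use it.

Suppose the blocks of size $2^j$ receive $q_1,q_2,\dots$ queries. Then $\sum_iq_i=O(q)$, and Hölder's inequality gives
$$\sum_i(q_i2^j)^{2/3}=O\big(2^{2j/3}q^{2/3}(n/2^j)^{1/3}\big)=O\big(q^{2/3}n^{1/3}2^{j/3}\big).$$
The sum over $j$ is geometric and equals $O((qn)^{2/3})$. The remaining terms of Theorem A contribute $O(N\log N)$ for each $j$. ∎

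*Proof of Theorem 1.* Start with $\sigma=H$. While $|\sigma|\ge3$, form $\lfloor|\sigma|/3\rfloor$ disjoint triples of consecutive members, and perform all their evaluations from Lemma 6 in one batch. Stop if a forward pair is found. Otherwise make all the deletions. They may be viewed as happening one at a time, since a deletion from one triple leaves the other triples consecutive. So the existence of a forward pair is preserved. When $|\sigma|\le2$, check directly.

Each round shrinks $\sigma$ to at most $4/5$ of its length. By Lemma 7, the total time is
$$\sum_{i=0}^{O(\log m)}O\Big(\big((4/5)^imn\big)^{2/3}+N\log^2N\Big)=O\big((mn)^{2/3}+N\log^3N\big).\qquad∎$$

## 4. Proof of Theorem 3

Constants in this section may depend on $\phi$, and $N\ge2$.

### 4.1 Standard facts

A *local predicate* is a fixed first-order formula applied to a tuple of input objects. By Tarski–Seidenberg quantifier elimination, it can be evaluated with $O(1)$ tests. We use only finitely many formulas.

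A family of $L$ polynomials of bounded degree in $v$ real variables realizes at most $O(L)^v$ sign vectors [Wa, PR]. This gives:

**(F1)** As the coordinates of $s=O(N)$ objects vary, the local predicates on those objects have at most $2^{O(s\log N)}$ joint truth assignments.

We also use two facts about a finite nonempty set $W$. Both follow from uniform sampling and a union bound, using Hoeffding's inequality for the first.

**(F2)** Let $\mathcal F$ be a finite family of functions $W\to[0,1]$. For every integer $s\ge\gamma^{-2}\ln(2|\mathcal F|)$, there is a multiset of $s$ elements of $W$ on which the average of each $F\in\mathcal F$ is within $\gamma$ of its average on $W$.

**(F3)** Let $\mathcal S$ be a family of subsets of $W$. Some subset of $W$ of size at most $\lceil\varepsilon^{-1}\ln(2|\mathcal S|)\rceil$ meets every member of $\mathcal S$ that has more than $\varepsilon|W|$ elements.

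In our applications, $W$, $\mathcal F$ and $\mathcal S$ depend only on the outcomes of earlier tests. Choosing these samples therefore costs no tests.

### 4.2 Cells from constant-size samples

Let $\psi(x,y)$ be a definable function with finitely many values. We say that $y$ *crosses* a set $C$ if $\psi(\cdot,y)$ takes at least two values on $C$.

**Lemma 8.** *For every such $\psi$ and every $\delta\in(0,1)$, there are an integer $t$, finitely many definable families of sets $C_\iota(Y)$ with $Y=(y_1,\dots,y_t)$, and a definable selector $\iota(x,Y)$ with the following properties.*

1. *$x\in C_{\iota(x,Y)}(Y)$ for all $x$ and $Y$.*
2. *Fix $x$ and a finitely supported distribution $\mu$. If $y_1,\dots,y_t,y$ are drawn independently from $\mu$, then $y$ crosses $C_{\iota(x,Y)}(Y)$ with probability at most $\delta$.*

*Proof.* The value of $\psi$ is determined by the signs of finitely many polynomials. Write them as $\langle\xi(x),v_k(y)\rangle$, where $\xi$ and the $v_k$ are polynomial maps into $\mathbb R^D$ and $D\ge2$. Let $V$ be the list of all vectors $v_k(y_i)$ together with the standard basis vectors.

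A *name* consists of a sign and $D-1$ positions in this list. It denotes the generalized cross product of those vectors, with that sign. An index $\iota$ is a sequence of $s\le D$ names, denoting vectors $w_1,\dots,w_s$. Define
$$C_\iota(Y)=\Big\{x':\ \xi(x')=\sum_{j=1}^s\lambda_jw_j\text{ for some }\lambda_1,\dots,\lambda_s>0\Big\}.$$
With $r=D(D-1)$, there are $O(t^r)$ indices, and each involves at most $r$ of the $y_i$. Call $\iota$ *valid* if $C_\iota(Y)$ contains $x$ and no $y_i$ crosses it.

We show that a valid index exists. Let $K$ be the set of vectors $w$ such that, for every $v\in V$, the number $\langle w,v\rangle$ is zero or has the sign of $\langle\xi(x),v\rangle$. This polyhedral cone contains $\xi(x)$. It lies in an orthant, so it is pointed. By Carathéodory's theorem, $\xi(x)$ is a positive combination of generators $w_1,\dots,w_s$ of at most $D$ extreme rays of $K$.

Each extreme ray satisfies $D-1$ independent equations $\langle w,v\rangle=0$ with $v\in V$. So the generators can be chosen to have names. For each $v\in V$, no two of the numbers $\langle w_j,v\rangle$ have opposite signs. Hence $\langle\cdot,v\rangle$ has constant sign on the positive combinations of the $w_j$, and the resulting index is valid.

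Let $\iota(x,Y)$ be the first valid index. This selector is definable and satisfies property 1.

For property 2, call an index *heavy* if a fresh sample from $\mu$ crosses its cell with probability more than $\delta/2$. Fix an index and condition on the samples it involves. If it is heavy, it is valid with probability at most $(1-\delta/2)^{t-r}$. The probability in property 2 is therefore at most
$$\delta/2+O(t^r)(1-\delta/2)^{t-r},$$
which is at most $\delta$ for a large constant $t$. ∎

### 4.3 Guessing half of a given set of entries

**Lemma 9.** *Let $G$ be a known bipartite graph between $m'\le2N$ rows and the $n$ columns, in which every row has exactly $k\ge1$ neighbors. Each row $i$ carries an input object $a_i$, with repetitions allowed. Let $0<\varepsilon<1$. Using*
$$O(N\log^4N+\varepsilon^{-1}N\log^2N)$$
*tests, we can guess $\phi(a_i,b_j)$ on at least half of the edges $(i,j)$, so that at most $\varepsilon m'$ rows contain a wrong guess.*

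*Proof.* Apply Lemma 8 to $\phi$ with $\delta=1/32$, obtaining $t$, $C$ and $\iota$. Number the indices, so that a pair $\pi=(\iota,Y)$ is a real vector of constant length.

Define $\psi(y,\pi)=c\in\{0,1\}$ if $\pi$ describes a nonempty cell $C_\iota(Y)$ on which $\phi(\cdot,y)$ is identically $c$. Otherwise let $\psi(y,\pi)=*$. This function is definable. Apply Lemma 8 to $\psi$ with the same $\delta$, obtaining $t'$, $C'$ and $\iota'$.

**Step 1: seeds and labels.** Discard isolated columns. A *seed* $\omega$ consists of $t$ permutations of the columns and, for each column, a $t'$-tuple of its neighbors. A seed determines the following objects.

- For a row $i$, take its first neighbor in each permutation. Let $Y_i$ be the tuple of the corresponding objects $b_j$. Put $\iota_i=\iota(a_i,Y_i)$, $\pi_i=(\iota_i,Y_i)$ and $A_i=C_{\iota_i}(Y_i)$.
- For a column $j$, let $Z_j$ be the tuple of the vectors $\pi_i$ of its $t'$ chosen neighbors. Put $\iota'_j=\iota'(b_j,Z_j)$ and $B_j=C'_{\iota'_j}(Z_j)$.

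Label an edge by $L_\omega(i,j)=c$ if $A_i\times B_j$ is nonempty and $\phi$ is identically $c$ on it. Otherwise label it $*$. Since $a_i\in A_i$ and $b_j\in B_j$, any label other than $*$ equals $\phi(a_i,b_j)$. Each label is determined by local predicates on $O(1)$ input objects.

Fix the input, and choose a seed and an edge $(i,j)$ uniformly and independently. Consider two events.

- *$\psi(b_j,\pi_i)=*$.* Given $i$, the column $j$ and the $t$ columns defining $Y_i$ are independent uniform neighbors of $i$. By Lemma 8, this event has probability at most $\delta$.
- *$\psi(\cdot,\pi_i)$ is not constant on $B_j$.* Given $j$ and the permutations, the vectors $\pi$ of all rows are fixed. The row $i$ and the $t'$ rows defining $Z_j$ are independent uniform neighbors of $j$. So this event also has probability at most $\delta$.

If neither event occurs, then $\psi(\cdot,\pi_i)$ is identically $0$ or identically $1$ on $B_j$, so $\phi$ is constant on $A_i\times B_j$. Therefore
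$$\Pr[L_\omega(i,j)=*]\le2\delta=1/16.\tag{2}$$

**Step 2: a small pool.** The *pool* $X_\omega$ is the set of columns used in some $Y_i$. It depends only on $G$ and $\omega$.

Let $\rho=\lceil(N/k)\ln(4tN)\rceil$. The probability that a given row has no neighbor among the first $\rho$ positions of a given permutation is at most $e^{-k\rho/N}\le1/(4tN)$. By a union bound over the rows and permutations, at least half of all seeds satisfy
$$|X_\omega|\le t\rho=O((N/k)\log N).\tag{3}$$

Let $\Omega$ be the set of seeds satisfying (3). Let $\beta(\omega)$ be the fraction of edges labeled $*$. By (2), the average of $\beta$ over $\Omega$ is at most $1/8$ for every input.

**Step 3: choosing a seed deterministically.** This step is in the spirit of [GM]. As the input varies, (F1) shows that only $2^{O(N\log N)}$ different functions
$$(\omega,e)\mapsto\mathbf 1[L_\omega(e)=*]$$
arise. The same bound therefore holds for the functions $\beta$. By (F2) with $\gamma=1/8$, there is a list of $2^h=O(N\log N)$ seeds of $\Omega$, with $h\ge1$, on which $\beta$ has average at most $1/4$ for every input.

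Split the list into two equal halves. For each half, estimate the average of $\beta$ to within $1/(8h)$. By (F2), applied to the product of that half with the edge set, this needs $O(h^2N\log N)$ label evaluations. Keep the half with the smaller estimate. Its true average exceeds that of the previous list by at most $1/(4h)$.

After $h$ halvings, one seed $\omega\in\Omega$ remains, and $\beta(\omega)\le1/2$. This step uses $O(N\log^4N)$ tests.

**Step 4: learning the labels.** For this seed, evaluate all the indices $\iota_i$ and $\iota'_j$ with $O(N)$ tests, and hold them fixed from now on. The formulas for *all* the sets $A_i$ and $B_j$ then involve only the coordinates of objects in the pool.

Let the pool coordinates range over all real values, with the indices still fixed. Let $\mathcal L$ be the resulting family of edge labelings. It contains the true labeling $L_\omega$. By (F1) and (3),
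$$\log|\mathcal L|=O((N/k)\log^2N).$$

For each pair of labelings in $\mathcal L$, consider the set of rows in which they differ. By (F3), there is a set $T$ of $O(\varepsilon^{-1}(N/k)\log^2N)$ rows such that any two members of $\mathcal L$ that agree on the rows of $T$ differ in at most $\varepsilon m'$ rows.

Evaluate $L_\omega$ on all edges of the rows in $T$. This takes $O(k|T|)=O(\varepsilon^{-1}N\log^2N)$ tests. Choose any $\widehat L\in\mathcal L$ that agrees with the results and labels at most half of the edges $*$. Such a labeling exists, since $L_\omega$ is one.

Output the labels of $\widehat L$ other than $*$ as the guesses. Outside at most $\varepsilon m'$ rows, they agree with $L_\omega$ and are therefore correct. ∎

### 4.4 Completing the proof

*Proof of Theorem 3(a).* Let $R=\lfloor\log_{4/3}N^2\rfloor+1$ and $\varepsilon=1/(8R)$. Let $U$ be the set of entries not yet guessed, initially all of them. While $U\ne\emptyset$, perform the following stage.

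Put $k=\lceil|U|/(2m)\rceil$. In each row, split the entries of $U$ into groups of exactly $k$, leaving fewer than $k$ over. At most $m(k-1)<|U|/2$ entries are left over, and there are at most $|U|/k\le2m$ groups. Apply Lemma 9, treating each group as a row.

A stage guesses at least $|U|/4$ entries, so there are at most $R$ stages. Each stage puts wrong guesses in at most $2\varepsilon m$ original rows. In total at most $2\varepsilon mR=m/4$ rows are wrong. The number of tests is $R\cdot O(N\log^4N)=O(N\log^5N)$. ∎

*Proof of Theorem 3(b).* Maintain a set $I$ of rows, initially all of them. While $|I|\ge2$, apply part (a) to the rows in $I$. In each row that has a guessed $1$, test one such entry. Let $I'\subseteq I$ be the set of rows in which no $1$ was confirmed. Then $I'$ contains every zero row of $I$, and at most $|I|/4$ nonzero rows.

- If $|I'|\le\lceil|I|/2\rceil$, replace $I$ by $I'$.
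- Otherwise replace $I$ by any $\lceil|I|/2\rceil$ members of $I'$. These must include a zero row.

After $O(\log N)$ rounds we have $|I|\le1$. Scan the remaining row, if there is one.

If $M$ has a zero row, then $I$ always contains one, and the scan finds it. If $M$ has no zero row, the second case never occurs, and every row receives a confirmed $1$. ∎

## 5. Proof of Theorem 2

A *witness* for a mixed pair is a point of $P$ outside both halfplanes. Theorem 3(b) lets us find witnesses for near-linearly many pairs, but there may be quadratically many pairs. We show that the witnesses of a well-chosen set of pairs rule out half of the remaining pairs.

Sort $H$ by slope and build a balanced binary tree on this order. For an internal node $v$, let $s(v)$ be the slope of the last leaf of its left subtree. If $v$ is the lowest common ancestor of $\ell$ and $u$, then $s(v)$ lies weakly between $s_\ell$ and $s_u$.

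For each internal node $v$ and each leaf $h$ below it, maintain a set $W_v(h)\subseteq P\setminus h$, initially empty. For lower $\ell$ and upper $u$, define the *keys*
$$\kappa_v(\ell)=\min_{p\in W_v(\ell)}\tau_{s(v)}(p),\qquad \kappa_v(u)=\max_{q\in W_v(u)}\tau_{s(v)}(q),$$
where $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. A mixed pair $(\ell,u)$ with lowest common ancestor $v$ is *alive* if $\kappa_v(\ell)>\kappa_v(u)$, and *dead* otherwise.

**(i) A covering pair is always alive.** Suppose $S_u\subseteq S_\ell$, and take $p\in P\setminus\ell$ and $q\in P\setminus u$. Then $q$ lies in both $S_u$ and $S_\ell$, while $p$ lies in neither. By (1), $\tau_s(q)<\tau_s(p)$ at $s=s_\ell$ and at $s=s_u$. Hence this also holds at $s=s(v)$.

**(ii) A witness kills its pair permanently.** If a witness for $(\ell,u)$ is inserted into both $W_v(\ell)$ and $W_v(u)$, the pair is dead. Insertions can only decrease the keys of lower halfplanes and increase those of upper halfplanes. So dead pairs stay dead.

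**(iii) There are few possible sets of alive pairs.** The set of alive pairs is determined by the weak orders of the keys at the internal nodes. A node with $m_v$ leaves has at most $m_v^{m_v}$ weak orders, and $\sum_vm_v=O(N\log N)$. So the alive set always belongs to a fixed family $\mathcal A$ of size $2^{O(N\log^2N)}$.

Let $E$ be the current set of alive pairs. While $E\ne\emptyset$, perform the following round.

1. By (F3), choose $Q\subseteq E$ of size $O(N\log^2N)$ that meets every $E'\in\mathcal A$ with $E'\subseteq E$ and $|E'|>|E|/2$.
2. Apply Theorem 3(b) with the pairs of $Q$ as rows, the points as columns, and the relation "is a witness for". Each row consists of four input coordinates, so the tests are admissible.
3. If a zero row is found, return it as a covering pair. Otherwise insert a witness for every pair of $Q$ as in (ii). Update and sort the keys at every node, using $O(N\log^2N)$ tests.

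The new alive set belongs to $\mathcal A$, is contained in $E$, and misses $Q$. So it has at most $|E|/2$ members. After $O(\log N)$ rounds, either we have found a covering pair or no pair is alive. In the latter case no mixed pair covers $P$, by (i).

Each round uses $O(N\log^2N\cdot\log^6N)$ tests. Together with Section 2, this gives total depth $O(N\log^9N)$. ∎

## 6. An obstacle to a smaller time exponent

The *empty strip problem* has as input $n$ points and $n$ open strips $c_i<y-s_ix<d_i$ with distinct slopes. It asks whether some strip contains no point.

**Proposition 10.** *The empty strip problem reduces in $O(n\log n)$ time to halfplane coverage with $N=O(n)$.*

*Proof.* Assume $n\ge2$, and sort so that $s_1<\dots<s_n$. Take the halfplanes $\ell_i:y\le s_ix+c_i$ and $u_i:y\ge s_ix+d_i$. Choose
$$X>\frac{\max_id_i-\min_ic_i}{\min_i(s_{i+1}-s_i)}.$$
On each of the lines $x=\pm X$, the closed strips cut out disjoint intervals, and their orders on the two lines are opposite. On each line, add one point in each of the $n+1$ gaps.

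The topmost added points lie in no lower halfplane, and the bottommost lie in no upper halfplane. So a cover of size at most two must be a mixed pair. If $i\ne j$, then strip $i$ is below strip $j$ on one of the two lines, and an added point between them lies outside $\ell_i\cup u_j$. Finally, $\ell_i\cup u_i$ contains all added points, and it contains all original points exactly when strip $i$ is empty. ∎

Consider integer points and lines $y=sx+c$ with integer coefficients. Deciding whether every line contains a point reduces to the empty strip problem: take strips of vertical half-width $1/2$ and perturb the slopes slightly. We know no $O(n^{4/3-\varepsilon})$-time algorithm for that problem, and any improvement of the exponent in Theorem 1 would give one.

## Appendix: proof of Proposition 4

The argument follows [WX]. Compute the closure $K$ of the uncovered region by halfplane intersection. The instance is feasible exactly when no point of $P$ is interior to $K$; assume this. Take as origin an interior point of $K$ defined by $O(1)$ input lines, and write $h=\{x:\langle\nu_h,x\rangle\ge1\}$. On each ray from the origin, keep only the nearest point of $P$, since covering it covers the others. Sort $P$ cyclically by angle.

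An *$h$-sector* is a set $P\cap\operatorname{cone}(p,q)$, with $p,q\in P$, that is contained in $h$. Any cover $H'$ yields a cover by at most $|H'|$ sectors. Indeed, consider the points $p\in P$ for which a given $h\in H'$ attains $\max_{g\in H'}\langle\nu_g,p\rangle$. They lie in $h$, and they are exactly the points of $P$ in a convex cone. So they form an $h$-sector or the empty set.

Let $v_h$ maximize $\langle\nu_h,\cdot\rangle$ on $K$, with value $\theta_h\in(0,1]$. Starting at the direction of $v_h$, move both ways through the cyclic order for as long as the points met lie in $h$. This gives a cyclic interval $J_h\subseteq P\cap h$, possibly empty.

We claim that every $h$-sector $I=P\cap\operatorname{cone}(p,q)$ lies in some $J_g$. If $v_h\in\operatorname{cone}(p,q)$, take $g=h$.

Otherwise, note that $I$ and $v_h$ lie in the open halfplane $\langle\nu_h,x\rangle>0$. After possibly swapping $p$ and $q$, every $p'\in I$ satisfies $q=\alpha p'+\beta v_h$ for some $\alpha>0$ and $\beta\ge0$. The segment from the origin to $q$ meets an edge $e$ of $K$, which lies on the boundary of some $g\in H$.

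The linear function $\Lambda=\langle\nu_g-\nu_h/\theta_h,\cdot\rangle$ is nonnegative on $e$, hence at $q$, and is nonpositive at $v_h$. So $\Lambda(p')\ge0$ for all $p'\in I$, and thus $I\subseteq g$. Moreover $v_g\in e$. Every point of $P$ in $\operatorname{cone}(q,v_g)$ lies on a ray through $e$ and is not interior to $K$, so it lies in $g$. Hence $I\subseteq J_g$, proving the claim.

It therefore suffices to cover the cyclic list with the fewest intervals $J_h$. This takes $O(N\log N)$ time and uses only indices [LL]. Each $J_h$ is found in $O(\log^2N)$ time using a balanced tree on the sorted points that stores the convex hull of each subtree. Each $v_h$ can be chosen to depend on $O(1)$ input lines, so every geometric test is a local predicate. ∎
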